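\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}^1}
\begin{document}

\title{$RS^2_3(3)$-Transformations of All Ranks\\ for the Icosahedral Hypergeometric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the branching types of all $RS^2_3(3)$-transformations from a hypergeometric equation with icosahedral monodromy to an irreducible one. Any number of apparent singularities of any orders is allowed, and the only obstruction is given by the Schwarz table. We also find the exact set of ranks in which seed (indecomposable) transformations exist, and the logarithmic asymptotics of the number of their types.
\end{abstract}

\section{Introduction}

An $RS$-transformation of a linear ODE is a rational change of the argument, followed by Schlesinger transformations which remove the apparent singularities created by this change. Its rank is the degree of the rational function. The symbol $RS^2_3(3)$ refers to transformations between $2\times2$ systems with three singular points. They give higher order transformations of the Gauss hypergeometric function.

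Andreev and Kitaev \cite{AK} constructed such transformations of ranks $5$ and $6$, starting from equations with icosahedral monodromy. These transformations are not composed of the quadratic and cubic ones. They also raised two general problems: to decide which partitions describe the branching of a suitable rational function, and to find the \emph{seed} transformations, from which the others are composed. Further examples were given by Kitaev \cite{K}.

Vid\=unas \cite{V} later classified the transformations in which the change of the argument is followed only by multiplication by a radical function. For finite monodromy his list is governed by the coverings of Klein \cite{Kl}. In this setting the pull-back of a scalar equation must again have just three essential singular points. A Schlesinger transformation can do more, since it removes an apparent singularity with any integer exponent difference. For icosahedral equations this admits new rational functions, beginning with rank $18$.

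It is known that families of such functions exist. The icosahedrally symmetric maps of Doyle and McMullen \cite{DM} give examples. Eremenko and Tarasov \cite{ET} showed that the positions and orders of the apparent singularities of an equation with three non-apparent ones can be prescribed. These results do not control the critical values, so they do not say which partitions occur. That question is a case of the Hurwitz existence problem. Pakovich \cite{P} obtained non-existence and decomposability results for partitions nearly divisible by $2$, $3$ and $5$. Adrianov and Kreines \cite{AdK} realized a family of almost regular partitions of tetrahedral type, and announced octahedral and icosahedral analogues.

Our main goal is to settle the existence question for icosahedral equations in every rank. Theorem~\ref{th:1} says that a branching type occurs exactly when one explicit triple of numbers belongs to the Schwarz table. Its case without apparent singularities is Klein's theorem. Theorem~\ref{th:2} replaces the two ranks $5$ and $6$ of \cite{AK} by the complete list of ranks of seed transformations. Theorem~\ref{th:3} shows that in these ranks $r$ the seeds with three critical values have $\exp\bigl((\pi+o(1))\sqrt{r/15}\bigr)$ different types, whereas Klein's coverings have only $O(r^2)$.

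The construction is geometric. Its basic operation, gluing spherical surfaces along slits, is standard; see \cite{GKM} for the insertion of a sphere and \cite{MP} for surfaces with conical points. Spherical cone metrics were applied to the Hurwitz problem in \cite{Z,W}. The new point is an iteration of this operation which places every apparent singularity over a prescribed value.

In Section~\ref{s:hyp} we recall the Schwarz table in the form we need. Section~\ref{s:rs} introduces branching types and states the results. Section~\ref{s:glue} describes the gluing, and Section~\ref{s:con} uses it to construct the transformations. Seeds are treated in Section~\ref{s:seed}. In Section~\ref{s:end} we show that Theorem~\ref{th:1} does not carry over to the octahedral and tetrahedral groups.

\section{Hypergeometric Equation}\label{s:hyp}

The matrix hypergeometric equation is
\begin{equation}\label{eq:hyp}
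\frac{d\Phi}{d\lambda}=\Bigl(\frac A\lambda+\frac B{\lambda-1}\Bigr)\Phi ,
\end{equation}
with constant traceless $2\times2$ matrices $A$ and $B$. We label it by the exponent differences $\theta=(\theta_1,\theta_2,\theta_3)$ of the corresponding scalar equation. Up to signs, they differ from the parameters of formal monodromy in \cite{AK} by a unit shift of one entry.

Write the scalar equation as $y''=Qy$. Its monodromy matrices lie in $SL_2(\mathbb C)$, have eigenvalues $-e^{\pm\pi i\theta_j}$, and have product $I$. Three such matrices have a common eigenvector exactly when some sum $\pm\theta_1\pm\theta_2\pm\theta_3$ is an odd integer. Otherwise we call $\theta$ \emph{irreducible}, and then $\theta$ determines the matrices up to simultaneous conjugation. Two triples are \emph{equivalent} if they differ by a permutation, changes of signs, and integer shifts with an even sum.

By Schwarz \cite{S}, an irreducible triple whose entries have denominators in $\{2,3,5\}$ has finite monodromy if and only if it is equivalent to one of the following. We then call it a \emph{Schwarz triple}.
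\begin{itemize}
\item Row I: $(\frac12,\frac12,a)$ with $a=\frac12,\frac13,\frac15,\frac25$. The projective monodromy group is dihedral.
\item Rows II and III: $(\frac12,\frac13,\frac13)$ and $(\frac23,\frac13,\frac13)$. The group is tetrahedral.
\item Rows VI--XV below. The group is icosahedral, and we call these triples \emph{icosahedral}.
\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccl|ccl}
row&triple&values of $c$&row&triple&values of $c$\\ \hline
VI&$(\frac12,\frac13,\frac15)$&$1,11,19,29$&XI&$(\frac25,\frac25,\frac25)$&$6,18,18,18$\\
VII&$(\frac13,\frac13,\frac25)$&$2,18,18,22$&XII&$(\frac13,\frac23,\frac15)$&$6,6,14,34$\\
VIII&$(\frac23,\frac15,\frac15)$&$2,10,10,38$&XIII&$(\frac15,\frac15,\frac45)$&$6,6,6,42$\\
IX&$(\frac12,\frac15,\frac25)$&$3,9,21,27$&XIV&$(\frac12,\frac13,\frac25)$&$7,13,17,23$\\
X&$(\frac13,\frac15,\frac35)$&$4,8,16,32$&XV&$(\frac13,\frac25,\frac35)$&$10,10,14,26$
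\end{tabular}
\end{center}

Each row, multiplied by $\pi$, lists the angles of a convex spherical triangle. The products of pairs of reflections in its sides generate the projective monodromy group. The same three great circles bound three \emph{colunar} triangles, obtained by replacing two entries $a$ by $1-a$. The Schwarz triples in $(0,1)^3$ are exactly the rows and their colunar triples. The table gives $c=30(a_1+a_2+a_3-1)$ for the four triangles $(a_1,a_2,a_3)$ of each row. For every row, including I--III, these four numbers add up to $60$.

\section{$RS$-transformations}\label{s:rs}

Let \eqref{eq:hyp} be icosahedral, and let $\nu_0,\nu_1,\nu_\infty$ be the denominators of its exponent differences. Put $\nu_\tau=1$ for all other $\tau\in\PP$. Let $\lambda=R(\lambda_1)$ be a rational function of degree $r$. To a point of multiplicity $e$ lying over $\tau$ we assign the \emph{angle} $\omega=e/\nu_\tau$. The point is called
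\begin{itemize}
\item \emph{regular} if $\omega=1$;
\item \emph{apparent of order $m$} if $\omega=m+1$ with an integer $m\ge1$;
\item \emph{exceptional} if $\omega$ is not an integer.
\end{itemize}
The pull-back of \eqref{eq:hyp} has nontrivial local projective monodromy exactly at the exceptional points. We call $R$ \emph{proper} if there are three of them.

Suppose that $R$ is proper and the pull-back is irreducible. Then the pull-back has the projective monodromy of a hypergeometric equation. Since all singularities are regular,
\begin{equation}\label{eq:RS}
\Phi(R(\lambda_1))=S(\lambda_1)\,\Phi_1(\lambda_1)\,V ,
\end{equation}
where $\Phi_1$ solves that equation, $V$ is constant, and $S$ is a rational matrix times a radical function. This is an $RS^2_3(3)$-transformation. Conversely, every such transformation onto an irreducible equation has a proper $R$. We consider only transformations onto irreducible equations.

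From now on $x_1,x_2,x_3$ are the exceptional points and $\theta_1,\theta_2,\theta_3$ are their angles. The apparent points are $v_1,\dots,v_k$, with orders $m_j$ and values $\tau_j=R(v_j)$. Put $N=m_1+\dots+m_k$. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
r\Bigl(\frac1{\nu_0}+\frac1{\nu_1}+\frac1{\nu_\infty}-1\Bigr)=\theta_1+\theta_2+\theta_3-1+N .
\end{equation}
If the denominators are not $2,3,5$ in some order, the table shows that the bracket is at most $-1/10$. The right side is at least $N-2/5$. Hence
\begin{equation}\label{eq:small}
r\le4\quad\text{and}\quad N=0\qquad\text{unless }\{\nu_0,\nu_1,\nu_\infty\}=\{2,3,5\}.
\end{equation}
These few transformations are contained in \cite{V}. So we take $(\nu_0,\nu_1,\nu_\infty)=(5,2,3)$, as in \cite{AK}. This covers rows VI and XIV at once: in both, the projective monodromy is a faithful representation of the triangle group $(5,2,3)$, and a subgroup is irreducible exactly when it is not cyclic. Now
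\begin{equation}\label{eq:r}
r=30(\theta_1+\theta_2+\theta_3-1+N).
\end{equation}
The number of non-exceptional points over any $\tau$ equals
\begin{equation}\label{eq:fibre}
\frac r{\nu_\tau}-\sum_{R(x_i)=\tau}\theta_i-\sum_{\tau_j=\tau}m_j\ \ge\ \frac r5-\Bigl(\frac r{30}+1\Bigr)=\frac r6-1 .
\end{equation}

The \emph{type} of $R$ is the list $(p_0|p_1|p_\infty|\dots)$ of partitions of $r$ formed by the multiplicities over $0,1,\infty$ and over the other critical values, if any. A list of partitions which satisfies the Riemann--Hurwitz formula and has three exceptional parts carries the same information as the data $\theta_i,m_j,\tau_j$. We attach to these data the triple
\[
\theta^*=(\theta_1+N,\ \theta_2,\ \theta_3).
\]
Its equivalence class does not depend on the numbering.

\begin{theorem}\label{th:1}
Let $\theta_1,\theta_2,\theta_3$ be positive fractions with denominators in $\{2,3,5\}$. Let $m_1,\dots,m_k$, $k\ge0$, be positive integers, and let $\tau_1,\dots,\tau_k$ be points of $\PP$, not necessarily distinct. Suppose that $\theta^*$ is irreducible. A proper rational function with these data exists if and only if $\theta^*$ is a Schwarz triple.
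\end{theorem}

Thus, for irreducible $\theta^*$, a list of partitions in which all but three parts are divisible by $5$, $2$, $3$ over $0$, $1$, $\infty$ is realizable exactly when $\theta^*$ is in the table. The types $(5|2+2+1|3+1+1)$ and $(5+1|2+2+2|3+2+1)$ of \cite{AK} have $N=0$ and belong to rows II and XII. The type $(5+3|2+2+2+2|3+3+1+1)$ has $\theta^*=(\frac35,\frac13,\frac13)$ and does not occur.

\begin{proof}[Proof of necessity]
Pull back the scalar equation with exponent differences $\frac15,\frac12,\frac13$, and bring it to the form $y''=Qy$. Its exponent differences are the angles, and its monodromy group is finite. So the monodromy at $v_j$ is $(-1)^{m_j}I$, and the matrices at the points $x_i$ satisfy $M_1M_2M_3=(-1)^NI$. The matrices $(-1)^NM_1,M_2,M_3$ have the eigenvalues belonging to $\theta^*$. Hence the pull-back has the projective monodromy of the hypergeometric equation $\theta^*$, and it is irreducible exactly when $\theta^*$ is. Schwarz's theorem now applies.
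\end{proof}

A \emph{seed} is a transformation of rank $r\ge2$ which is not a composition of $RS^2_3(3)$-transformations of lower ranks. Put
\[
\mathcal R=\bigl\{r\ge2:\ 12\nmid r,\ \text{and either }5\nmid r\text{ or }r\equiv\pm10\!\!\pmod{60}\bigr\}\setminus\{14,21\}.
\]

\begin{theorem}\label{th:2}
A seed of rank $r$ starting from an icosahedral equation exists if and only if $r=5$ or $r\in\mathcal R$.
\end{theorem}

\begin{theorem}\label{th:3}
Let $B(r)$ be the number of types $(p_0|p_1|p_\infty)$, with no further critical values, which are realized by seeds of rank $r$. Then $\log B(r)\sim\pi\sqrt{r/15}$ as $r\to\infty$ in $\mathcal R$.
\end{theorem}

For $N=0$ the type is determined by $r$, $\theta_1$ and $\theta_2$. So there are only $O(r^2)$ such types of rank $r$.

\section{Spherical Surfaces and Their Gluing}\label{s:glue}

Let $\Sigma$ be the unit sphere and $G$ its icosahedral rotation group. Let $\varpi:\Sigma\to\Sigma/G=\PP$ be the quotient map, with the orbits of $12$, $30$ and $20$ points lying over $0$, $1$ and $\infty$.

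A \emph{$G$-surface} is an oriented topological sphere with a metric of curvature $1$ and finitely many cone points. Off these points it carries isometric, orientation preserving charts to $\Sigma$ whose transition maps lie in $G$. Continuing a chart along an arc gives the \emph{development} of the arc. The charts composed with $\varpi$ form a branched covering of $\PP$, so they define a rational function. A point of total angle $2\pi\omega$ has angle $\omega$ in the sense of Section~\ref{s:rs}. It therefore suffices to construct a $G$-surface whose cone points have the required angles and values.

\subsection{Double triangles}

\begin{lemma}\label{l:tri}
Let $(t,a_2,a_3)$ be a Schwarz triple with $0<t<2$ and $0<a_2,a_3<1$. There is a $G$-surface $K$ whose only cone points $x_1,x_2,x_3$ have these angles. It is the double of a triangle embedded in $\Sigma$, which is convex if $t<1$. Every point other than $x_1$ is joined to $x_1$, within one face, by a geodesic of length less than $\pi$ with no cone point inside.
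\end{lemma}

\begin{proof}
If $t<1$, take the convex triangle of Section~\ref{s:hyp}. If $t>1$, the equivalent triple $(2-t,1-a_2,1-a_3)$ gives a convex triangle $\Delta$. Remove $\Delta$ from the hemisphere which contains it and is bounded by the great circle through $x_2$ and $x_3$. What remains is a triangle with angles $\pi t,\pi a_2,\pi a_3$. It is filled by geodesics from $x_1$ of length less than $\pi$.

In both cases the holonomy of the double is generated by products of pairs of reflections in the sides. It is dihedral of order $4$, $6$ or $10$, tetrahedral, or icosahedral. After a rotation it lies in $G$.
\end{proof}

\subsection{Steps}

Take simple arcs on two $G$-surfaces which have the same development and no cone points inside. Cut along them, and attach the left bank of each to the right bank of the other. The result is a $G$-surface. The angles at corresponding ends add up, the inner points of the arcs remain regular, and nothing else changes.

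In particular, a copy of $\Sigma$ can be glued along any such arc whose development is simple. This raises the angles at both ends by $1$. The operation can be repeated along a bank of the cut.

Let $x$ be an exceptional point whose angle $t$ has denominator $q$. Develop $x$ to $P\in\Sigma$. The stabilizer $C\subset G$ of $P$ is cyclic of order $q$, and $\Sigma/C$ is a sphere with the two poles $\pm P$. Consider a simple arc $\beta$ from $x$ to a point $w$, with no cone points inside. We call it \emph{admissible} if its development projects to a simple arc $\bar\beta$ in $\Sigma/C$ which avoids $-P$. A simple geodesic of length less than $\pi$ with no cone points inside is admissible.

For a positive $\alpha\in\frac1q\mathbb Z$, let $F_\alpha$ be the $\alpha q$-sheeted covering of $\Sigma/C$ branched at the poles. It is a $G$-surface (a ``football'') whose poles have angle $\alpha$ and whose other points are regular. A \emph{step at $x$ towards $w$} is the gluing of $F_\alpha$ along $\beta$ and a lift of $\bar\beta$. We use two values of $\alpha$.
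\begin{itemize}
\item $\alpha=1$. The angle at $x$ becomes $t+1$.
\item $\alpha=1-t$, if $t<1$. The point $x$ becomes regular. The opposite pole of $F_\alpha$ is a new exceptional point of angle $1-t$, and we rename it $x$.
\end{itemize}
In both cases the angle at $w$ grows by $1$. Put $f(t)=|t-1|$, and let $f^M$ be the $M$th iterate. For any positive non-integer $t'$, one of the two steps changes the angle at $x$ from $f(t')$ to $t'$.

\begin{lemma}\label{l:chain}
Let $M=\mu_0+\mu_1+\dots+\mu_l$ with positive integers $\mu_j$, and let $\sigma_1,\dots,\sigma_l\in\PP$. Suppose that a $G$-surface has an exceptional point $x$ of angle $f^M(\theta)$, where $\theta>0$, and an admissible arc from $x$ to $w$. Then there is a $G$-surface on which
\begin{itemize}
\item the angle at $x$ is $\theta$, and the angle at $w$ is larger by $\mu_0$;
\item there are new apparent points of orders $\mu_1,\dots,\mu_l$ over $\sigma_1,\dots,\sigma_l$;
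\item the remaining cone points keep their angles and values.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that after a step towards $w$ there are admissible arcs from $x$ to $w$, and from $x$ to a regular point over any given $\sigma\in\PP$.

Let $\bar w$ be the end of $\bar\beta$. The set $\varpi^{-1}(\sigma)\setminus\{\pm P\}$ has at least $10$ points, and $|C|\le5$. So its image in $\Sigma/C$ has at least two points, and we can choose one of them, $\bar z$, different from $\bar w$.

The complement of $\bar\beta\cup\{-P\}$ in $\Sigma/C$ is connected. Hence the pole which carries $x$ after the step can be joined to $\bar w$, and also to $\bar z$, by a simple arc whose interior lies in this complement. Lift these arcs to the inserted football, choosing for the first one the lift which ends at $w$. The interiors of the lifts miss the cut, so they are admissible arcs on the new surface. The second one ends at a point over $\sigma$ which is neither $w$ nor a pole, and is therefore regular.

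Now make $M$ steps, so that the angle at $x$ runs through $f^M(\theta),f^{M-1}(\theta),\dots,\theta$. Direct the first $\mu_0$ of them towards $w$. Then choose a regular point over $\sigma_1$ as above, direct the next $\mu_1$ steps towards it, and continue in the same way.
\end{proof}

\section{Construction of the Transformations}\label{s:con}

We prove sufficiency in Theorem~\ref{th:1}. Write $\theta_i=n_i+a_i$ with integers $n_i\ge0$ and $0<a_i<1$. Number the points so that $n_2\ge n_1\ge n_3$.

\subsection{The general case}

Let $u_3$ be the least non-negative integer such that
\[
n_1-(n_2-n_3)-2u_3-N\le1 .
\]
The value $n_3$ satisfies this inequality, so $u_3\le n_3$. Put
\[
b=n_3-u_3,\qquad u_2=n_2-b\ge u_3,\qquad t=f^{\,u_2+u_3+N}(\theta_1).
\]
The inequality says that $n_1-u_2-u_3-N\le1$, so $t<2$. If $u_3>0$, minimality gives $n_1-u_2-u_3-N\ge0$, so that $t=\theta_1-u_2-u_3-N$.

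Each application of $f$ is a unit shift and possibly a change of sign. The number $u_2+u_3+n_2+n_3$ is even. Hence $(t,a_2,a_3)$ is equivalent to $\theta^*$, and Lemma~\ref{l:tri} gives a surface $K$ with these angles.

Glue $b$ copies of $\Sigma$ to $K$ along the side $x_2x_3$, and $u_3$ copies along the side $x_1x_3$. The new surface $K_1$ has the angles
\[
f^{\,u_2+N}(\theta_1),\qquad \theta_2-u_2,\qquad \theta_3 .
\]
If $u_2>0$, apply Lemma~\ref{l:chain} to the side $x_1x_2$, with $\mu_0=u_2$, $\mu_j=m_j$ and $\sigma_j=\tau_j$. This gives the required surface.

Suppose that $u_2=0$. Then $u_3=0$ and $n_1=n_2=n_3=b$, so the numbering of the $x_i$ is arbitrary. If $N=0$, the surface $K_1$ is the required one. If $N>0$, it is enough to find on $K_1$ an admissible arc from $x_1$ to a regular point over one of the $\tau_j$. Indeed, we call this point $v_j$ and apply Lemma~\ref{l:chain} with $\mu_0=m_j$, followed by the other orders.

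If $K$ itself has a regular point over some $\tau_j$, the geodesic of Lemma~\ref{l:tri} is such an arc. By \eqref{eq:fibre} this happens whenever the rank of $K$ exceeds $6$. By \eqref{eq:r} it happens in particular for $t>1$. So we may assume that $K$ is the double of a convex triangle and has no regular point over any $\tau_j$.

\subsection{The case $n_1=n_2=n_3\ge1$}

Develop a face $T$ of $K$ so that $x_1$ goes to $P$, and let $q$ be the denominator of $t$. Measure longitude about $P$ so that $T$ lies in the range $[-\pi t,0]$ and the side $x_1x_2$ lies on the meridian $0$. On $K_1$, a path which leaves $T$ across the side $x_2x_3$ enters a copy of $\Sigma$ slit along this side. All inner points of this copy are regular.

Choose $\varepsilon>0$ so small that $\varepsilon<\pi t$ and no point of $\varpi^{-1}(\tau_1)\setminus\{\pm P\}$ has longitude in $[-\varepsilon,0)$. Let $W$ be the open lune of longitudes between $-\varepsilon$ and $2\pi/q-\varepsilon$. It projects injectively to $\Sigma/C$. By the count in the proof of Lemma~\ref{l:chain}, it contains at least two points of $\varpi^{-1}(\tau_1)$. Choose one of them, $z$, different from the position of $x_2$. Since $2\pi/q\le\pi<2\pi-\pi t$, the side $x_2x_3$ meets $W$ only in a short piece ending at $x_2$. This piece does not contain $z$.

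Follow the meridian $-\varepsilon/2$ from $P$ until it has crossed the side. Pass round the far side of $x_2$ to positive longitudes. Then go on to $z$ inside $W$, without meeting the side or the path again. On $K_1$ this path runs first in $T$ and then in the slit copy of $\Sigma$. It is an admissible arc to a regular point over $\tau_1$, as required.

\subsection{The case $n_1=n_2=n_3=0$, $N$ even}

Here $K$ has the angles $\theta_1,\theta_2,\theta_3$ and rank at most $6$. The ranks of the three colunar triples add up to at least $54$. After renumbering, the double triangle $K'$ with angles $(1-\theta_1,1-\theta_2,\theta_3)$ has rank at least $18$. By \eqref{eq:fibre} it has at least two regular points over every point of $\PP$. We shall make one step at $x_2$ and $N-1$ steps at $x_1$; note that $f^{N-1}(\theta_1)=1-\theta_1$.

Suppose that some order is at least $2$, say $m_1$. Choose a regular point $v_1$ over $\tau_1$. The geodesics from $x_1$ and $x_2$ to $v_1$ within one face meet only at $v_1$. Make a step at $x_2$ towards $v_1$ which changes its angle to $\theta_2$. Then apply Lemma~\ref{l:chain} to the geodesic $x_1v_1$, with $\mu_0=m_1-1$ followed by $m_2,\dots,m_k$.

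Suppose that all orders equal $1$, so that $k\ge2$. Choose distinct regular points $v_1,v_2$ over $\tau_1,\tau_2$. Interchanging the indices of $v_1,v_2$ and $\tau_1,\tau_2$ if necessary, we may assume that the distances on $K'$ satisfy
\[
d(x_2,v_1)+d(x_1,v_2)\le d(x_2,v_2)+d(x_1,v_1).
\]
Take shortest paths $x_2v_1$ and $x_1v_2$. They can be chosen within faces, so they are admissible.

These paths are disjoint. Suppose they had a common point $z$. Exchanging their parts after $z$ preserves the total length, so the two new paths are also shortest and have no corner at $z$. At least one of the paths continues beyond $z$. Hence $x_1z$ and $x_2z$ arrive at $z$ in the same direction, and one contains the other. This is impossible, since neither passes through a cone point.

Make a step at $x_2$ towards $v_1$ as before. Then apply Lemma~\ref{l:chain} to $x_1v_2$, with $\mu_0=1$ followed by $m_3,\dots,m_k$.

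\subsection{The case $n_1=n_2=n_3=0$, $N$ odd}

Here $K$ has the angles $(1-\theta_1,\theta_2,\theta_3)$ and rank $30(\theta_2+\theta_3-\theta_1)$. Any of the three points may serve as $x_1$, so we may assume that all three choices fail. Adding the three ranks gives $30(\theta_1+\theta_2+\theta_3)\le18$, whence $\theta_1=\theta_2=\theta_3=\frac15$. Then $K$ has type $(4+1+1|2+2+2|3+3)$, and it has regular points over every $\tau\ne0$. So all $\tau_j=0$.

Consider the following cubic plane graph. Two vertices $X$ and $Y$ are joined by two edges. Inside this digon, an edge leads from $X$ to a vertex carrying a loop. Outside it, an edge leads from $Y$ to a vertex $Z$, and two edges lead from $Z$ to two vertices carrying loops. The insides of the loops are empty. The graph has $6$ vertices, $9$ edges, and faces of degrees $10,5,1,1,1$.

Place the centres of the faces over $0$, the midpoints of the edges over $1$, and the vertices over $\infty$. We obtain a rational function (see \cite{LZ}), and hence a $G$-surface, of type
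\begin{equation}\label{eq:18}
(10+5+1+1+1\,|\,\underbrace{2+\dots+2}_{9}\,|\,\underbrace{3+\dots+3}_{6}).
\end{equation}
The centres of the monogons have angle $\frac15$. The centre $v_1$ of the decagon is apparent of order $1$, and the centre of the pentagon is regular. This settles the case $N=1$.

The centre of a monogon is joined to the centre of the adjacent face by a geodesic which develops onto an edge of the icosahedron. This arc is admissible. Two monogons adjoin the decagon and one adjoins the pentagon. For $N>1$ we apply Lemma~\ref{l:chain} with $M=N-1$, noting that $f^{N-1}(\frac15)=\frac15$. If $m_1\ge2$, we use an arc to $v_1$ and $\mu_0=m_1-1$. If $m_1=1$, we use the arc to the centre of the pentagon and $\mu_0=m_2$. The remaining orders follow as before. Theorem~\ref{th:1} is proved. \qed

\medskip
By \eqref{eq:r}, the rank $18$ of the type \eqref{eq:18} is the least one with $N>0$.

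\section{Seed Transformations}\label{s:seed}

\subsection{Decompositions}

\begin{lemma}\label{l:fac}
Let $R=R_1\circ R_2$ be proper, with irreducible $\theta^*$. Then $R_1$ is proper, and $R_2$ is proper with respect to the denominators of the exceptional angles of $R_1$. Consequently, a transformation is a seed exactly when its rational function is indecomposable.

If moreover $\theta^*$ is icosahedral and $\deg R_1\ge2$, then the intermediate equation is icosahedral, and $R_1$ has a point $y$ whose angle is not the reciprocal of an integer. No point of $R_2^{-1}(y)$ is regular for $R$.
\end{lemma}

\begin{proof}
The angle of $R$ at $s$ is the angle of $R_1$ at $R_2(s)$ times the multiplicity of $R_2$ at $s$. Let $R_1$ have $l$ exceptional points, and put $d=\deg R_2$. We have $l\ge3$, because otherwise the monodromy would be cyclic. By Riemann--Hurwitz, at least $(l-2)d+2$ points lie over these $l$ points. All but three of them have multiplicity at least $2$. Hence
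\[
ld\ge3+2\bigl((l-2)d-1\bigr),
\]
which gives $l=3$. The first assertions follow.

The intermediate projective monodromy group contains the final one and lies in $G$. So it is $G$ if $\theta^*$ is icosahedral. If all angles of $R_1$ were reciprocals of integers, then $R_1$ would have no apparent points. The only icosahedral triple of such reciprocals is $(\frac12,\frac13,\frac15)$, and \eqref{eq:r} would give $\deg R_1=1$. The last assertion follows from the product rule for angles.
\end{proof}

\begin{lemma}\label{l:kl}
Let $N=0$, and let $\theta$ be icosahedral. Suppose that the entries of $\theta$ are distinct, and that $\theta$ is not a permutation of $(\frac12,p,2p)$ or $(\frac13,p,3p)$. Then $R$ is not a composition of functions of lower degrees.
\end{lemma}

\begin{proof}
Let $R=R_1\circ R_2$ with both degrees at least $2$. Then $R_1$ has no apparent points. So $R_2$ pulls back the scalar hypergeometric equation whose exponent differences are the exceptional angles of $R_1$ to the one with differences $\theta$, and no Schlesinger transformation is needed. All points over $y$ are exceptional. Hence the exponent difference at $y$ can be replaced by a free parameter.

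The transformations with a free parameter are listed in \cite[Section 3 and Table 1]{V}; they go back to Goursat \cite{G}. Apart from equations with abelian or dihedral monodromy, the resulting triples are
\[
(p,p,2p'),\quad(\tfrac12,p,2p),\quad(\tfrac13,p,3p),\quad(p,p,4p),\quad(2p,2p,2p),\quad(p,p,2p),\quad(p,p,p).
\]
All of them are excluded by the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{th:2}}

The ranks allowed by \eqref{eq:small} are $2$, $3$ and $4$, which lie in $\mathcal R$. So we consider the denominators $(5,2,3)$.

Suppose that $\theta^*$ is not icosahedral. The holonomy then lies in a maximal subgroup $H$ of $G$, and $R$ factors through $\Sigma/H\to\Sigma/G$. This map has degree $5$, $6$ or $10$, so a seed has one of these ranks. Rank $5$ occurs, by row II, and it is prime.

Suppose that $\theta^*$ is icosahedral, and put $D=N+n_1+n_2+n_3$. Then $\theta^*$ is equivalent to $(a_1,a_2,a_3)$ if $D$ is even, and to $(1-a_1,1-a_2,1-a_3)$ if $D$ is odd. Let $c$ be the entry of the table for that triangle. By \eqref{eq:r},
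\begin{equation}\label{eq:res}
r=c+30D\quad(D\text{ even}),\qquad r=60-c+30(D-1)\quad(D\text{ odd}).
\end{equation}
So $r\equiv\pm c\pmod{60}$. By inspection, the numbers $\pm c$ give all residues except
\[
0,\ \pm5,\ \pm12,\ \pm15,\ \pm20,\ \pm24,\ \pm25,\ 30 .
\]
These are the congruence conditions in the definition of $\mathcal R$. Conversely, by Theorem~\ref{th:1}, every $c$, every $D\ge0$, and every splitting of $D$ among $N$ and the $n_i$ can be realized.

Let $r$ have a representation \eqref{eq:res} with $D\ge1$ and with $c$ from a row other than XI and XIII. Then at most two of the $a_i$ are equal. Take $N=0$ and add $D$ to a single $a_i$. Choose it among two equal entries if there are such, and otherwise choose an entry with the least denominator. The entries of $\theta$ are now distinct. In an icosahedral triple $(\frac12,p,2p)$ or $(\frac13,p,3p)$, the number $p$ has denominator $5$, and the last entry is not congruent to $\pm p$ modulo $1$. This is possible only in rows IX and X. There we have added $D$ to the entry with denominator $2$ or $3$. So Lemma~\ref{l:kl} gives a seed.

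The entries $6$, $18$, $42$ of rows XI and XIII are congruent to $6$, $18$, $-18$, which rows XII and VII also supply. The ranks $r\ge2$ not yet covered are therefore entries $c$ of the table. They are primes, which give seeds, and
\[
4,\ 6,\ 8,\ 9,\ 10,\ 14,\ 16,\ 18,\ 21,\ 27,\ 32 .
\]
In rank $4$, the type $(3+1|2+2|3+1)$ is indecomposable, because its monodromy group contains a $3$-cycle. In ranks $6,8,9,10,16,18,27,32$, Lemma~\ref{l:kl} applies, respectively, to
\begin{gather*}
(\tfrac13,\tfrac23,\tfrac15),\quad(\tfrac23,\tfrac15,\tfrac25),\quad(\tfrac12,\tfrac15,\tfrac35),\quad(\tfrac13,\tfrac15,\tfrac45),\\
(\tfrac13,\tfrac25,\tfrac45),\quad(\tfrac13,\tfrac23,\tfrac35),\quad(\tfrac12,\tfrac35,\tfrac45),\quad(\tfrac23,\tfrac35,\tfrac45).
\end{gather*}

For $r=14$ or $21$, formula \eqref{eq:res} forces $D=0$. Then $\theta$ is $(\frac13,\frac13,\frac45)$, $(\frac23,\frac25,\frac25)$ or $(\frac12,\frac25,\frac45)$. These triples arise from the rank $7$ triple $(\frac12,\frac13,\frac25)$ by the two quadratic transformations and by a cubic one. So each has a decomposable realization.

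There is no other realization. For $N=0$ we have $R=\varpi\circ s$, where $s$ is a ratio of solutions of the hypergeometric equation $\theta$ whose monodromy group is exactly $G$. Two such ratios differ by an element of the normalizer of $G$ in $PGL_2(\mathbb C)$, and this normalizer is $G$. Hence $R$ is unique up to a fractional-linear change of $\lambda_1$. \qed

\subsection{Proof of Theorem~\ref{th:3}}

\begin{lemma}\label{l:prime}
Let $R$ be proper, with icosahedral $\theta^*$ and $k$ apparent points. Suppose that $p_0$ has a part $5\ell$, where $\ell>6(k+4)$ is a prime dividing no other part of $p_0$. Then $R$ is indecomposable.
\end{lemma}

\begin{proof}
Let $R=R_1\circ R_2$ with both degrees at least $2$, and put $d=\deg R_2$. We claim that $d\le6(k+4)$ and $d\ne5$.

If the intermediate denominators are not $2,3,5$, this follows from \eqref{eq:small}. Otherwise \eqref{eq:fibre} applies to $R_2$. By Lemma~\ref{l:fac}, the fibre $R_2^{-1}(y)$ has at most $k+3$ points, so $d/6-1\le k+3$. Moreover, $R_2$ then transforms an icosahedral equation with denominators $2,3,5$ into an icosahedral one. So $d$ satisfies \eqref{eq:res}, and $d\ne5$.

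Let $v$ be the point of multiplicity $5\ell$. Since $d<\ell$, the prime $\ell$ divides the multiplicity of $R_1$ at $R_2(v)$. Hence it divides the multiplicity of $R$ at every point of $R_2^{-1}(R_2(v))$, and this fibre consists of $v$ alone. So $d$ divides $5\ell$, which forces $d=5$. This is a contradiction.
\end{proof}

We use two classical facts on partitions. The logarithm of the number of partitions of $n$ is asymptotic to $\pi\sqrt{2n/3}$ \cite{HR}. In almost all of them, the number of parts and the largest part are $O(\sqrt n\log n)$ \cite{EL}.

A type $(p_0|p_1|p_\infty)$ is determined by $\theta$ and by the three lists of orders over $0,1,\infty$. There are $O(r^3)$ choices of $\theta$. The lists are partitions of total size $N\le r/30+1$. By the first fact and the concavity of the square root,
\[
\log B(r)\le(1+o(1))\,3\pi\sqrt{\tfrac23\cdot\tfrac r{90}}=(1+o(1))\,\pi\sqrt{r/15}.
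\]

For the lower bound, represent $r\in\mathcal R$ by \eqref{eq:res}, and take $\theta_i=a_i$ and $N=D=r/30+O(1)$. Choose a prime $\ell$ between $r^{3/5}$ and $2r^{3/5}$, and place one apparent point of order $\ell-1$ over $0$. Divide $N-\ell+1$ into three nearly equal numbers. Partition each of them into at most $r^{11/20}$ parts of size at most $r^{11/20}$, and use the parts as the orders over $0$, $1$ and $\infty$.

By the two facts, this gives $\exp\bigl((1+o(1))\pi\sqrt{r/15}\bigr)$ distinct types. All of them are realized, by Theorem~\ref{th:1}. For large $r$ every realization is a seed, by Lemma~\ref{l:prime}. \qed

\section{Concluding remarks}\label{s:end}

The count of at least ten points in Lemma~\ref{l:chain} is special to the icosahedron. The literal analogue of Theorem~\ref{th:1} is false for the other two Platonic groups.

For the octahedral denominators $(4,2,3)$, take $m\ge1$, $r=12m+6$ and the type
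\[
\bigl(4(m+1)+\underbrace{4+\dots+4}_{2m-1}+2+2+2\ \big|\ 2+\dots+2\ \big|\ 3+\dots+3\bigr).
\]
Here $\theta^*=(m+\frac12,\frac12,\frac12)$ belongs to row I. The holonomy of a realization would be generated by half-turns about the fourfold axes, so it would lie in the normal four-group. Then $R=R_1\circ R_2$, where $R_1$ has degree $6$ and multiplicities $2,2,2$ over $0$. The function $R_2$ would have degree $2m+1$ and a point of multiplicity $2m+2$, which is impossible.

For the tetrahedral denominators $(3,2,3)$, the type $(6+\dots+6+1|2+\dots+2+1|3+\dots+3+1)$ always has $\theta^*$ in row II. By \cite{PP} it is realizable only when $r=x^2+xy+y^2$ with integers $x,y$. This fails, for example, for $r=55$.

We have not classified the types for these two groups or for the dihedral groups, and we have not treated reducible $\theta^*$. Our construction gives each function $R$ as a branched covering, but it does not give the coefficients of $R$ or of $S$ in \eqref{eq:RS}. Finally, Lemmas~\ref{l:kl} and \ref{l:prime} are only sufficient conditions. For a general type of composite rank we leave open whether one of its realizations is a seed.

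\end{document}
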